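\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\C{{\mathbb{C}}}
\def\N{{\mathbb{N}}}
\def\F{{\mathbb{F}}}
\def\Ex{{\mathbb{E}}}
\def\RL{{\mathcal{RL}}}
\def\TL{{\mathcal{TL}}}
\def\vt{\mathbin{\overline{\otimes}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Local isometries of von Neumann algebras]{On local and 2-local isometries\\ of properly infinite von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a von Neumann algebra with separable predual and no summand of type II$_1$.
We prove that a mapping of $M$ into itself which agrees on each pair of points with some surjective isometry is itself a surjective isometry.
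The main step is a structure theorem: every properly infinite von Neumann algebra with separable predual has a maximal abelian subalgebra such that each normal endomorphism fixing it pointwise is surjective.
A summand of type II$_1$ is allowed if it has a regular maximal abelian subalgebra, so all injective von Neumann algebras with separable predual are covered as well.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
Let $X$ be a Banach space.
Following Mori \cite{Mor}, we write $\TL(X)$ for the set of mappings $\Phi\colon X\to X$ whose restriction to any two points extends to a surjective isometry of $X$.
Linearity is required neither of $\Phi$ nor of the extension.
We write $\RL(X)$ for the set of real linear mappings that send each vector into its orbit under the group of real linear surjective isometries.
We have $\RL(X)\subset\TL(X)$, and the group is called \emph{algebraically reflexive} if all members of $\RL(X)$ are surjective.

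Mappings defined by such interpolation conditions go back to Kadison \cite{K}, Larson and Sourour \cite{LS}, and \v{S}emrl \cite{S}.
Moln\'ar \cite{M2} proved that $\TL(B(H))$ consists of surjections when $H$ is a separable Hilbert space.
For complex linear mappings there are earlier results on $B(H)$ \cite{BM} and on $\ell_\infty(\N,B(H))$ \cite{M1}.
Oi \cite{O} and Mori \cite{Mor} settled the case of separable unital commutative C$^*$-algebras.
For a von Neumann algebra $M$, Mori showed that each member of $\TL(M)$ is affine and is built from a Jordan $^*$-endomorphism, but he did not decide whether this endomorphism is onto.
Recently, Tian and Xu \cite{TX} proved that an endomorphism of a separable C$^*$-algebra is onto if it agrees at each point with a $^*$-automorphism.
We know of no earlier surjectivity result for local isometries of a factor of type II or III.

Does Moln\'ar's theorem hold for von Neumann algebras with separable predual?
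The analogous question for $^*$-automorphisms is easy in the properly infinite case, because the algebra has a single generator \cite{W} at which one can test.
This argument is lost for isometries.
They include multiplication by unitaries, so a test at an invertible element $x$ sees only $\lvert x\rvert$.
Thus a single test controls no more than an abelian subalgebra.

In this note, we show that a well-chosen abelian subalgebra is enough.
\emph{Every properly infinite von Neumann algebra with separable predual has a maximal abelian subalgebra such that each normal unital $^*$-endomorphism fixing it pointwise is surjective} (Theorem \ref{masa}).
We deduce that \emph{$\TL(M)$ consists of surjections whenever $M$ has separable predual and no summand of type II$_1$} (Theorem \ref{main}).
This includes all factors of type II$_\infty$ and III with separable predual, and no amenability is assumed.
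We also treat summands of type II$_1$ with a regular maximal abelian subalgebra.
We do not settle the general type II$_1$ case.

The work closest to Theorem \ref{masa} is due to Longo.
He showed that an infinite factor with separable predual has an injective subfactor on which its automorphisms are determined \cite{L1}, and that one may take a subfactor generated by the normalizer of a maximal abelian subalgebra \cite{L2}.
Two new difficulties arise here.
Our endomorphism is not known to be onto, and its action on the normalizer is known only up to phases from the abelian subalgebra.
We remove these phases by a fourth moment computation of the kind used in phase retrieval \cite{CSV}.
The inductive construction of the subalgebra is in the tradition of Popa \cite{P} and Longo.

\section{Automatic surjectivity of mappings in $\TL$}
We abbreviate maximal abelian $^*$-subalgebra to \emph{masa}, and we put $p^\perp:=1-p$ for a projection $p$.
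Let us call a masa $A$ of a von Neumann algebra $M$ \emph{co-Hopfian} if it has the following property:
\begin{center}
Every normal unital $^*$-endomorphism of $M$ that fixes $A$ pointwise is surjective.
\end{center}
We reduce the problem of $\TL(M)$ to the existence of such a masa, using three known results.

\begin{lemma}[Mori, {\cite[Lemma 2.2, Theorem 2.5, Proposition 4.8]{Mor}}]\label{mori}
Let $M$ be a von Neumann algebra.
\begin{enumerate}
\item If $\Phi\in\TL(M)$, then $\Phi-\Phi(0)\in\RL(M)$.
\item If $\Phi\in\RL(M)$ and $\Phi(1)=1$, then there is a projection $p\in M$ commuting with $\Phi(M)$ such that $J(x):=\Phi(x)p+\Phi(x)^*p^\perp$ defines a unital Jordan $^*$-endomorphism of $M$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Dang, {\cite[Corollary 3.3]{D}}]\label{dang}
Each real linear surjective isometry of a unital C$^*$-algebra has the form $x\mapsto u(J(x)p+J(x)^*p^\perp)$, where $u$ is a unitary, $p$ is a central projection and $J$ is a Jordan $^*$-automorphism.
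\end{lemma}

\begin{lemma}[St{\o}rmer, {\cite[Theorem 3.3]{St}}]\label{stormer}
Let $\theta$ be a unital Jordan $^*$-homomorphism between von Neumann algebras.
The von Neumann algebra generated by its range has a central projection $r$ such that $\theta(\cdot)r$ is multiplicative and $\theta(\cdot)r^\perp$ is anti-multiplicative.
\end{lemma}

\begin{proposition}\label{reduce}
Let $M$ be a von Neumann algebra with separable predual that has a co-Hopfian masa.
Then all mappings in $\TL(M)$ are surjective.
\end{proposition}
\begin{proof}
By Lemma \ref{mori} it is enough to consider $\Phi\in\RL(M)$.
By Lemma \ref{dang}, $\Phi(1)$ is a unitary, so we may assume $\Phi(1)=1$.
Take $p$ and $J$ as in Lemma \ref{mori}.
Then
\begin{equation}\label{form}
\Phi(x)=J(x)p+J(x)^*p^\perp,\qquad x\in M.
\end{equation}
In particular, $J$ is injective and agrees with $\Phi$ on self-adjoint elements.
Let $k\in M$ be positive and invertible.
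Lemma \ref{dang} gives a unitary $u$ and a Jordan $^*$-automorphism $J_k$ with $J(k)=uJ_k(k)$.
Both $J(k)$ and $J_k(k)$ are positive and invertible, so uniqueness of the polar decomposition yields $J(k)=J_k(k)$.

First we show that $J$ is normal.
Let $(p_n)$ be projections with sum $1$, and put $k:=1+\sum_n2^{-n}p_n$.
Each $p_n$ is a continuous function of $k$.
Hence $J(p_n)=J_k(p_n)$ and $\sum_nJ(p_n)=1$.
As $M$ is $\sigma$-finite, $J$ is completely additive on projections, and therefore normal.

Let $A$ be a co-Hopfian masa.
It is generated by a positive invertible element $h$.
The normal Jordan $^*$-endomorphism $\theta:=J_h^{-1}\circ J$ fixes all powers of $h$, so it fixes $A$ pointwise.
Take $r$ as in Lemma \ref{stormer}.
Since $r$ commutes with $\theta(M)\supset A$, we have $r\in A$ and $\theta(r)=r$.
For $x\in M$ we get
\[
\theta(rxr^\perp+r^\perp xr)=r\theta(x)r^\perp+r^\perp\theta(x)r=0.
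\]
By injectivity, $r$ is central in $M$.
Thus $\theta$ restricts to an endomorphism of $Mr$ and to an anti-endomorphism of $Mr^\perp$.
It follows that $\theta\circ\theta$ is a normal unital $^*$-endomorphism fixing $A$ pointwise, and so it is surjective.
Hence $\theta$ and $J$ are surjective.
Now $p$ commutes with $J(M)=M$, and \eqref{form} shows that $\Phi$ is surjective.
\end{proof}

A masa $A\subset M$ is \emph{regular} if $M$ is generated by the unitaries $u$ with $uAu^*=A$.

\begin{lemma}\label{regular}
Regular masas are co-Hopfian.
A finite direct sum of co-Hopfian masas is co-Hopfian in the direct sum of the algebras.
\end{lemma}
\begin{proof}
Let $\theta$ be a normal unital $^*$-endomorphism fixing a masa $A$ pointwise.
If $u$ normalizes $A$, then $u^*\theta(u)$ commutes with $A$.
Hence $u^*\theta(u)\in A\subset\theta(M)$, and $u\in\theta(M)$.
This proves the first assertion.
The second holds because $A$ contains the center, so that $\theta$ preserves each direct summand.
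\end{proof}

\section{Non-surjective examples}
The first example shows that separability of the predual cannot be weakened to $\sigma$-finiteness.

\begin{example}
Let $I$ be an uncountable set and $\psi$ a faithful non-tracial state on $M_2(\C)$.
The infinite tensor product $M=\bigotimes_{i\in I}(M_2(\C),\psi)$ is a $\sigma$-finite factor of type III.
An injection $\tau\colon I\to I$ that is not onto induces a non-surjective normal $^*$-endomorphism $\Phi$ of $M$.
Each element of $M$ belongs to the tensor product over a countable subset of $I$, and on that subset $\tau$ agrees with a permutation of $I$.
Hence $\Phi\in\RL(M)$.
\end{example}

The second shows that the masa has to be chosen with care.

\begin{example}
Let $\gamma_0,\gamma_1,\ldots$ be free generators of $\F_\infty$, and put $M=L(\F_\infty)\vt B(\ell_2)$.
Consider the endomorphism of $M$ induced by $\gamma_0\mapsto\gamma_0$ and $\gamma_n\mapsto\gamma_{n+1}$ for $n\geq1$.
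It fixes the masa $L(\langle\gamma_0\rangle)\vt\ell_\infty$ pointwise and is not surjective.
\end{example}

\section{Co-Hopfian masas in properly infinite algebras}
Throughout this section, $M$ is a properly infinite von Neumann algebra with separable predual, and $Z$ is its center.
See \cite[Chapter V]{T1} for comparison of projections, and \cite{H} or \cite[Chapter IX]{T2} for the following facts.

We let $M$ act on the left and on the right of its standard Hilbert space $H=L^2(M)$.
The two actions are commutants of each other.
The modular conjugation is written $\eta\mapsto\eta^*$, so that $(x\eta y)^*=y^*\eta^*x^*$.
Each $\varphi\in M_*^+$ has a representative $\varphi^{1/2}=(\varphi^{1/2})^*$ in the positive cone, with
\[
\varphi(x)=\langle x\varphi^{1/2},\varphi^{1/2}\rangle=\langle\varphi^{1/2}x,\varphi^{1/2}\rangle,
\qquad
\norm{\varphi^{1/2}-\psi^{1/2}}^2\leq\norm{\varphi-\psi}.
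\]
We write $s(\varphi)$ for the support of $\varphi$ and put $\norm{x}_\varphi:=\norm{x\varphi^{1/2}}$.
If $\varphi$ is faithful, this norm induces the strong topology on bounded sets.

A \emph{Kraus family} is a finite family $(K_s)$ in $M$ with $\sum_sK_s^*K_s=1$.
A \emph{Cuntz family} is a finite family $(v_s)$ of isometries in $M$ with $\sum_sv_sv_s^*=1$.
Given a Cuntz family and $\omega\in M_*$, we put $\omega^s:=\omega(v_s\,\cdot\,v_s^*)$.

\begin{lemma}\label{dilate}
Let $(K_s)_{s\in S}$ be a Kraus family, $\rho$ a normal state and $\epsilon>0$.
There are a projection $f$ with $\rho(f^\perp)<\epsilon$ and a Cuntz family $(v_s)_{s\in S}$ such that $v_s^*f=K_sf$ for all $s$.
Consequently, $\sum_s\norm{v_s^*-K_s}_\rho^2\leq4\epsilon$.
\end{lemma}
\begin{proof}
Since $1$ is the sum of a sequence of projections equivalent to $1$, we can choose $f$ with $f^\perp\sim1$ and $\rho(f^\perp)<\epsilon$.
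Let $K$ be the column with entries $K_s$.
In the algebra of $S\times S$ matrices over $M$, the projection $1-KfK^*$ dominates $Kf^\perp K^*$, which is equivalent to the identity.
Hence there is a column $W$ with $W^*W=f^\perp$ and $WW^*=1-KfK^*$.
The column $V:=Kf+W$ satisfies $V^*V=1$, $VV^*=1$ and $Vf=Kf$.
Let $v_s^*$ be its entries.
The last assertion follows from $V-K=(V-K)f^\perp$ and $\norm{V-K}\leq2$.
\end{proof}

The next two lemmas produce Cuntz families that make finitely many normal functionals nearly proportional to each other over the center.

\begin{lemma}\label{decompose}
Let $\rho$ be a normal state, $a_1,\ldots,a_r\in M$ self-adjoint elements and $0<\delta<1$.
There are a normal conditional expectation $E\colon M\to Z$, finitely many $\nu_s\in M_*^+$, partial isometries $u_s\in M$ and real numbers $\lambda_{i,s}$ such that
\[
\nu_s=\nu_s\circ E,\qquad s(\nu_s)\leq u_s^*u_s,\qquad
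\norm{u_s^*a_iu_s-\lambda_{i,s}u_s^*u_s}\leq\delta,
\]
and such that $\psi:=\sum_s\nu_s(u_s^*\,\cdot\,u_s)$ is a state with $\norm{\rho-\psi}\leq\delta$.
\end{lemma}
\begin{proof}
Call a nonzero projection $q$ \emph{flat} if each $qa_iq$ is within $\delta$ of a real multiple of $q$.
Nonzero subprojections of a flat projection are flat.
By compressing $a_1,\ldots,a_r$ in turn and passing to a spectral projection each time, we see that every nonzero projection dominates a flat one.
So, for self-adjoint $x$, the supremum of the values at $x$ of the normal states with flat support is the maximum of the spectrum of $x$.
By the Hahn--Banach theorem, $\rho$ is within $\delta/2$ of a convex combination of normal states $\rho_1,\ldots,\rho_m$ with flat supports $q_1,\ldots,q_m$.

Next we choose a projection $e$ of central support $1$ with the following property:
\begin{itemize}
\item[$(*)$] If $q$ is a projection and there is no nonzero central projection $z$ with $ez\precsim q$, then $\rho_t(q)\leq\delta/5$ for all $t$.
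\end{itemize}
Take $e$ abelian on the type I summand and equal to the identity on the type III summand.
Then any $q$ as in $(*)$ vanishes on these summands, and $q\precsim e$ by the comparison theorem.
On the type II summand, fix a faithful normal semifinite trace $\tau$.
There we can make $\tau(e)$ as small as we like while keeping full central support.
Since $\rho_t(q)\to0$ as $\tau(q)\to0$, this gives $(*)$.

Take a normal state $\nu$ with support $e$.
It is faithful on $Z$, so the formula $\nu(zE(x))=\nu(zx)$, $z\in Z$, defines a normal conditional expectation $E\colon M\to Z$.
We have $E(e)=1$.
Let $\mathcal{S}_t$ be the set of states $x\mapsto\mu(E(u^*xu))$, where $u^*u=ez$ for a nonzero central projection $z$, $uu^*\leq q_t$, and $\mu$ is a normal state on $Z$ with $\mu(z)=1$.
Such a state is supported under $uu^*$.
By $(*)$, the set $\mathcal{S}_t$ is not empty.

Let $x$ be a self-adjoint contraction, and let $\beta$ be the supremum of its values on $\mathcal{S}_t$.
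Let $q$ be the spectral projection of $q_txq_t\in q_tMq_t$ for the interval $(\beta,\infty)$.
No state in $\mathcal{S}_t$ is supported under $q$, so $(*)$ applies to $q$.
Thus $\rho_t(x)\leq\beta+2\delta/5$.
By the Hahn--Banach theorem again, $\rho_t$ is within $\delta/2$ of a convex combination of states in $\mathcal{S}_t$.
We obtain $\psi$ by combining these approximations and absorbing the coefficients into the functionals $\mu\circ E$.
The estimate for $u_s^*a_iu_s$ holds because $u_su_s^*$ is flat.
\end{proof}

\begin{lemma}\label{collapse}
Let $\omega_1,\ldots,\omega_r\in M_*^+$ and $\epsilon>0$.
There are a Cuntz family $(v_s)$ and a normal conditional expectation $E\colon M\to Z$ such that
\[
\sum_s\norm{\omega_i^s-\omega_i^s\circ E}<\epsilon,\qquad 1\leq i\leq r.
\]
\end{lemma}
\begin{proof}
After scaling, we may assume that all $\omega_i$ are dominated by a faithful normal state $\rho$.
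Put $\xi:=\rho^{1/2}$.
Then $\omega_i(x)=\langle x\xi a_i,\xi\rangle$ for some $a_i\in M$ with $0\leq a_i\leq1$.
Apply Lemma \ref{decompose} with a small $\delta$, and put $\zeta_s:=\nu_s^{1/2}u_s^*$.
For $y\in M$ we have
\[
\sum_s\norm{\zeta_sy}^2=\psi(yy^*)=\norm{\psi^{1/2}y}^2.
\]
So $\psi^{1/2}y\mapsto(\zeta_sy)_s$ extends to an isometry on $s(\psi)H$ that commutes with the right action.
Hence there are $K_s\in M$ with $K_s\psi^{1/2}=\zeta_s$ and $\sum_sK_s^*K_s=s(\psi)$.
Add one more index, with $K_s=s(\psi)^\perp$ and with $\nu_s$, $u_s$, $\zeta_s$, $\lambda_{i,s}$ equal to zero, to get a Kraus family.
Since $\norm{\xi-\psi^{1/2}}\leq\sqrt\delta$, Lemma \ref{dilate} gives a Cuntz family with
\[
\Big(\sum_s\norm{v_s^*\xi-\zeta_s}^2\Big)^{1/2}\leq3\sqrt\delta.
\]
Now compare
\[
\omega_i^s(x)=\langle x(v_s^*\xi)a_i,v_s^*\xi\rangle
\quad\text{with}\quad
\chi_{i,s}(x):=\langle x\zeta_sa_i,\zeta_s\rangle=\langle x\nu_s^{1/2}u_s^*a_iu_s,\nu_s^{1/2}\rangle.
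\]
The Cauchy--Schwarz inequality gives $\sum_s\norm{\omega_i^s-\chi_{i,s}}\leq6\sqrt\delta$.
Also, $\norm{\chi_{i,s}-\lambda_{i,s}\nu_s}\leq\delta\nu_s(1)$ and $\sum_s\nu_s(1)=1$.
As $\nu_s=\nu_s\circ E$, the sum in the statement is at most $2(6\sqrt\delta+\delta)$.
\end{proof}

The next lemma constructs approximate intertwiners by one averaging that works for all endomorphisms.
It is related to the two-sided averaging of Das and Peterson \cite{DP}.
The completion of a Kraus family by polar decomposition appears, for matrices, in \cite{G}.

\begin{lemma}\label{average}
Let $\rho$ be a faithful normal state, $Y\subset M$ a finite set of entire analytic elements for the modular group $\sigma^\rho$, and $\delta>0$.
There is a Kraus family $(K_k)$ with the following property.
For every unital $^*$-endomorphism $\theta$ of $M$ and every contraction $U\in M$, the contraction $b:=\sum_k\theta(K_k)^*UK_k$ satisfies
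\[
\norm{\theta(y)b-by}_\rho\leq\delta,\qquad y\in Y.
\]
\end{lemma}
\begin{proof}
Put $\xi:=\rho^{1/2}$.
Call $T\in M$ \emph{symmetric} if $(T\xi)^*=T\xi$, that is, if $\xi T^*=T\xi$.
For $y\in Y$, the element $y^\flat:=\sigma^\rho_{i/2}(y)^*$ satisfies $(y\xi)^*=y^\flat\xi$.
Hence $(y+y^\flat)/2$ and $(y-y^\flat)/(2i)$ are symmetric.
By scaling, we find symmetric elements $T_1,\ldots,T_r$ whose linear span contains $Y$ and such that $D:=\sum_{j\geq1}T_j^*T_j\leq1/2$.
The vector $(1-D)^{1/2}\xi$ is cyclic and separating.
By polar decomposition in $H$, there is a unitary $v\in M$ such that $v^*(1-D)^{1/2}\xi$ lies in the positive cone.
Put $T_0:=v^*(1-D)^{1/2}$.
Then $(T_j)_{0\leq j\leq r}$ is a Kraus family of symmetric elements.

Fix $L\in\N$, and let $(K_k)$ be the family of all $L^{-1/2}T_{j_l}\cdots T_{j_1}$ with $0\leq l<L$, the empty product being $1$.
This is a Kraus family.
Given $\theta$ and $U$, consider the two isometries
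\[
R,S\colon H\to H^{r+1},\qquad R\eta:=(\theta(T_j)\eta)_j,\qquad S\eta:=(\eta T_j^*)_j.
\]
By symmetry of the $T_j$, the contraction $Q:=R^*S$ satisfies
\[
Q(x\xi)=\sum_j\theta(T_j)^*xT_j\xi,\qquad x\in M.
\]
Therefore $b\xi=L^{-1}\sum_{0\leq l<L}Q^l(U\xi)$, and $\norm{b\xi-Qb\xi}\leq2/L$.
It follows that
\[
\sum_j\norm{\theta(T_j)b-bT_j}_\rho^2=\norm{Rb\xi-Sb\xi}^2
=2\operatorname{Re}\langle b\xi-Qb\xi,b\xi\rangle\leq4/L.
\]
It remains to take $L$ large.
\end{proof}

For a finite set $I$, let $g=(g_k)_{k\in I}$ be a family of independent random variables, each equal to $0$ with probability $1/2$ and to each of $\pm\sqrt2,\pm\sqrt2\,i$ with probability $1/8$.
Let $G_I$ be the finite set of values of $g$, and let $\pi(g)$ be the probability of a value.
We have $\Ex g_k=\Ex g_k^2=0$, $\Ex\lvert g_k\rvert^2=1$ and $\Ex\lvert g_k\rvert^4=2$.
Hence, as for complex Gaussian variables,
\begin{equation}\label{moment}
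\Ex\lvert\langle Xg,g\rangle\rvert^2=\lvert\operatorname{tr}X\rvert^2+\norm{X}_2^2
\end{equation}
for every $I\times I$ matrix $X$, where $\norm{\cdot}_2$ is the Hilbert--Schmidt norm.

\begin{lemma}\label{phase}
There is an absolute constant $C$ with the following property.
Let $B$ be an abelian von Neumann algebra on $H$, and let $\zeta_k,\zeta_k'\in H$, $k\in I$, satisfy $\sum_k\norm{\zeta_k}^2=\sum_k\norm{\zeta_k'}^2=1$.
Suppose that $\kappa>0$ and that $d_g\in B$, $g\in G_I$, are unitaries with
\[
\Ex\Big\lVert\sum_kg_k\zeta_k'-d_g\sum_kg_k\zeta_k\Big\rVert^2\leq\kappa^2.
\]
Then there is a unitary $c\in B$ with $\sum_k\norm{\zeta_k'-c\zeta_k}^2\leq C\kappa$.
\end{lemma}
\begin{proof}
First consider linear mappings $L,L'\colon\C^I\to H$ and unimodular scalars $\lambda_g$.
Put
\[
N:=\norm{L}_2^2+\norm{L'}_2^2,\qquad t:=\operatorname{tr}(L'^*L),\qquad
\alpha^2:=\Ex\norm{L'g-\lambda_gLg}^2,
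\]
and $\Delta:=\min_{\lvert\lambda\rvert=1}\norm{L'-\lambda L}_2^2=N-2\lvert t\rvert$.
Let $P(g)$ be the difference of the operators $\langle\cdot,Lg\rangle Lg$ and $\langle\cdot,L'g\rangle L'g$.
Then $\norm{P(g)}_2^2=\norm{Lg}^4+\norm{L'g}^4-2\lvert\langle Lg,L'g\rangle\rvert^2$, so \eqref{moment} gives
\[
\Ex\norm{P(g)}_2^2=\norm{L}_2^4+\norm{L'}_2^4-2\lvert t\rvert^2+\norm{LL^*-L'L'^*}_2^2
\geq\frac{N^2}{2}-2\lvert t\rvert^2\geq\frac{N\Delta}{2}.
\]
On the other hand, put $m(g):=\norm{Lg}+\norm{L'g}$.
Then $\norm{P(g)}_2\leq\norm{L'g-\lambda_gLg}\,m(g)$ and $\norm{L'g-\lambda_gLg}\leq m(g)$.
The $g_k$ are symmetric and bounded by $\sqrt2$, so the Kahane--Khintchine inequality gives $\Ex\,m(g)^6\leq C_0^2N^3$ with an absolute constant $C_0$.
Thus
\[
\Ex\norm{P(g)}_2^2\leq\Ex\big(\norm{L'g-\lambda_gLg}\,m(g)^3\big)\leq C_0\alpha N^{3/2}.
\]
We conclude that $\Delta\leq2C_0\alpha N^{1/2}$.

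Now approximate the finitely many $d_g$ in norm by unitaries of $B$ with finite spectrum.
At the cost of replacing $\kappa$ by $2\kappa$, we may assume that there are projections $p_1,\ldots,p_n\in B$ with sum $1$ on each of which every $d_g$ is a scalar.
Apply the preceding paragraph to $L_lg:=\sum_kg_kp_l\zeta_k$ and $L_l'g:=\sum_kg_kp_l\zeta_k'$.
Let $\lambda_l$ attain the minimum $\Delta_l$, and put $c:=\sum_l\lambda_lp_l$.
Since $\sum_l\alpha_l^2\leq4\kappa^2$ and $\sum_lN_l=2$, we obtain
\[
\sum_k\norm{\zeta_k'-c\zeta_k}^2=\sum_l\Delta_l\leq4\sqrt2\,C_0\kappa.\qedhere
\]
\end{proof}

We are ready to construct the masa.

\begin{theorem}\label{masa}
Every properly infinite von Neumann algebra with separable predual has a co-Hopfian masa.
\end{theorem}
\begin{proof}
Fix a faithful normal state $\varphi$ and a norm dense sequence $(\omega_i)$ of normal states with $\omega_1=\varphi$.
Fix also a sequence $(x_n)$ that is strongly dense in the unit ball of $M$ and in which each term occurs infinitely often.

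\emph{Step 1: The construction.}
We choose Cuntz families $(v_s)_{s\in S_m}$, $m\geq1$, with disjoint index sets.
For a word $w=(s_1,\ldots,s_m)\in W_m:=S_1\times\cdots\times S_m$, put $v_w:=v_{s_1}\cdots v_{s_m}$.
Then $(v_w)_{w\in W_m}$ is a Cuntz family.
The set $W_0$ consists of the empty word, for which $v_w=1$.

Suppose that the first $2n-2$ families have been chosen.
Apply Lemma \ref{collapse} to the functionals $\omega_i^w$ with $i\leq n$ and $w\in W_{2n-2}$.
We obtain the $(2n-1)$th family and a normal conditional expectation $E_n\colon M\to Z$ such that
\begin{equation}\label{odd}
\sum_{w\in W_{2n-1}}\norm{\omega_i^w-\omega_i^w\circ E_n}<\frac1n,\qquad i\leq n.
\end{equation}

Write $W:=W_{2n-1}$, and consider the faithful normal state $\rho_n:=\sum_{w\in W}\varphi^w$.
For $w,w'\in W$, put
\[
y_{w,w'}:=\sqrt{\frac r\pi}\int_{\mathbb{R}}e^{-rt^2}\sigma_t^{\rho_n}(v_w^*x_nv_{w'})\,dt,
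\qquad
x_n':=\sum_{w,w'\in W}v_wy_{w,w'}v_{w'}^*.
\]
The elements $y_{w,w'}$ are entire analytic for $\sigma^{\rho_n}$.
The element $x_n'$ is an average of images of $x_n$ under $^*$-automorphisms of $M$, so it is a contraction.
We take $r$ so large that $\norm{x_n'-x_n}_\varphi<1/n$.
Let $(K_k)_{k\in I}$ be the Kraus family given by Lemma \ref{average} for $\rho_n$, the elements $y_{w,w'}$ and $\delta=1/(n\lvert W\rvert^2)$.
Then
\[
K(g):=\pi(g)^{1/2}\sum_{k\in I}g_kK_k,\qquad g\in G_I,
\]
is a Kraus family too.
Lemma \ref{dilate} gives a projection $f_n$ and the $2n$th Cuntz family $(v_g)_{g\in G_I}$ with
\begin{equation}\label{even}
\rho_n(f_n^\perp)<1/n,\qquad v_g^*f_n=K(g)f_n.
\end{equation}
This completes the induction.

For $m\geq0$, let $A_m$ be the von Neumann algebra generated by $Z$ and the range projections of all products $v_{s_{m+1}}\cdots v_{s_l}$ with $l>m$ and $s_j\in S_j$.
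These algebras are abelian.
Put $A:=A_0$.
For every $m$ we have
\[
A=\Big\{\sum_{w\in W_m}v_wa_wv_w^*\ \Big|\ a_w\in A_m\Big\}.
\]

\emph{Step 2: Each $A_m$ is a masa.}
Let $c\in M$ be a contraction commuting with $A$.
Then $c=\sum_{w\in W_{2n-1}}v_wc_wv_w^*$ with $c_w:=v_w^*cv_w$.
The contraction $c^{(n)}:=\sum_wv_wE_n(c_w)v_w^*$ belongs to $A$.
By \eqref{odd}, $\lvert\omega_i(c-c^{(n)})\rvert<1/n$ for $i\leq n$.
Hence $c^{(n)}\to c$ $\sigma$-weakly, and $c\in A$.
If $c$ commutes with $A_m$ and $w\in W_m$, then $v_wcv_w^*$ commutes with $A$, which implies $c\in A_m$.

We will use the following consequence twice.
Let $\theta$ be a unital $^*$-endomorphism fixing $A_m$ pointwise, and let $w,w'\in S_{m+1}\times\cdots\times S_l$.
The isometries $v_w$ and $\theta(v_w)$ have the same range, so $\theta(v_w)=v_wz_w$ for a unitary $z_w\in M$.
For $a\in A_l$ we have $z_w\theta(a)z_w^*=v_w^*\theta(v_wav_w^*)v_w=a$.
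Thus $z_wz_{w'}^*$ commutes with $A_l$, and we get
\begin{equation}\label{gauge}
\Ad(z_w)\circ\theta\ \text{ fixes $A_l$ pointwise},\qquad z_wz_{w'}^*\in A_l.
\end{equation}

From now on, let $\theta$ be a normal unital $^*$-endomorphism fixing $A$ pointwise.
In the next two steps we fix $n$, use the notation of the $n$th stage of the construction, and drop the subscript from $\rho_n$, $E_n$ and $f_n$.

\emph{Step 3: An inner perturbation of $\theta$.}
The projection $q_n:=\sum_{w\in W}v_wf^\perp v_w^*$ satisfies $\varphi(q_n)<1/n$.
Since $\varphi$ is faithful and $\theta$ is normal,
\[
\epsilon_n:=\varphi(\theta(q_n))\to0\qquad(n\to\infty).
\]
For $w\in W$, write $\theta(v_w)=v_wz_w$ and put $\theta_w:=\Ad(z_w)\circ\theta$.
Then $\epsilon_n=\sum_w\varphi^w(\theta_w(f^\perp))$.
Put $h_w:=E(\theta_w(f^\perp))\in Z$.
Choose central projections $p_w$, $w\in W$, with sum $1$ such that $\sum_wp_wh_w\leq h_{w'}$ for every $w'$.
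Define
\[
z:=\sum_wp_wz_w,\qquad \vartheta:=\Ad(z)\circ\theta=\sum_wp_w\theta_w.
\]
Then $E(\vartheta(f^\perp))\leq h_w$ for every $w$.
Using \eqref{odd} twice for $\omega_1=\varphi$, we obtain
\begin{equation}\label{tight}
\rho(\vartheta(f^\perp))=\sum_w\varphi^w(\vartheta(f^\perp))\leq\sum_w\varphi^w(h_w)+\frac1n\leq\epsilon_n+\frac2n.
\end{equation}
By \eqref{gauge}, $\vartheta$ fixes $A_{2n-1}$ pointwise, and $d:=\sum_wv_wzz_w^*v_w^*$ is a unitary in $A\subset\theta(M)$.
Therefore the contraction
\[
X_n:=d\,\theta(x_n')\,d^*=\sum_{w,w'}v_w\vartheta(y_{w,w'})v_{w'}^*
\]
belongs to $\theta(M)$.

\emph{Step 4: An approximate intertwiner close to $1$.}
Apply \eqref{gauge} to $\vartheta$ and the $2n$th family.
We get $\vartheta(v_g)=v_gt_g$ with unitaries $t_g$ such that $t_gt_{g'}^*\in A_{2n}$.
By \eqref{even}, the isometric columns $(\vartheta(K(g)))_g$ and $(t_g^*v_g^*)_g$ agree on the range of $\vartheta(f)$.
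Likewise, $(v_g^*)_g$ and $(K(g))_g$ agree on the range of $f$.
Hence \eqref{even} and \eqref{tight} give
\[
\Big(\sum_g\norm{\vartheta(K(g))-t_g^*K(g)}_\rho^2\Big)^{1/2}\leq\kappa_n:=2\sqrt{\epsilon_n+2/n}+2\sqrt{1/n}.
\]
Let $t$ be any one of the $t_g$.
The last inequality is the hypothesis of Lemma \ref{phase} for
\[
B=A_{2n},\qquad \zeta_k=K_k\rho^{1/2},\qquad \zeta_k'=t\,\vartheta(K_k)\rho^{1/2},\qquad d_g=tt_g^*.
\]
Let $c$ be the resulting unitary, and put $U:=t^*c$.
Then $\sum_k\norm{\vartheta(K_k)-UK_k}_\rho^2\leq C\kappa_n$.
The contraction $b:=\sum_k\vartheta(K_k)^*UK_k$ satisfies
\[
b-1=\sum_k\vartheta(K_k)^*\big(UK_k-\vartheta(K_k)\big),
\]
and so $\norm{b-1}_\rho^2\leq C\kappa_n$.
Put $b_n:=\sum_{w\in W}v_wbv_w^*$.
Then $\norm{b_n-1}_\varphi=\norm{b-1}_\rho$.
Moreover, $\norm{v_wyv_{w'}^*}_\varphi\leq\norm{y}_\rho$ for all $y\in M$, so the choice of $(K_k)$ yields
\begin{equation}\label{inter}
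\norm{X_nb_n-b_nx_n'}_\varphi\leq\sum_{w,w'}\norm{\vartheta(y_{w,w'})b-by_{w,w'}}_\rho\leq\frac1n.
\end{equation}

\emph{Step 5: Surjectivity.}
Since $\kappa_n\to0$, the contractions $b_n$ converge strongly to $1$.
Let $x$ be a term of the sequence $(x_n)$.
If $x_n=x$, then
\[
X_n-x=X_n(1-b_n)+(X_nb_n-b_nx_n')+b_n(x_n'-x_n)+(b_n-1)x,
\]
and \eqref{inter} gives
\[
\norm{X_n-x}_\varphi\leq\norm{1-b_n}_\varphi+\frac2n+\norm{(b_n-1)x}_\varphi.
\]
The right-hand side tends to $0$ along the infinitely many $n$ with $x_n=x$.
As $\theta$ is normal, $\theta(M)$ is strongly closed, so it contains $x$.
By density, $\theta(M)=M$.
\end{proof}

\section{$\TL$ of von Neumann algebras}
We now combine the results of Sections 2 and 4.

\begin{theorem}\label{main}
Let $M$ be a von Neumann algebra with separable predual.
Suppose that its type II$_1$ summand is zero or has a regular masa.
Then each $\Phi\in\TL(M)$ is surjective, and hence of the form
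\[
\Phi(x)=\Phi(0)+u\big(J(x)p+J(x)^*p^\perp\big),\qquad x\in M,
\]
for a unitary $u$, a central projection $p$ and a Jordan $^*$-automorphism $J$.
In particular, the groups of real linear and of complex linear surjective isometries of $M$ are algebraically reflexive.
\end{theorem}
\begin{proof}
Decompose $M$ into its finite type I, type II$_1$ and properly infinite summands.
The first is a direct sum of matrix algebras over abelian algebras, and the diagonal matrices form a regular masa in it.
By Lemma \ref{regular} and Theorem \ref{masa}, $M$ has a co-Hopfian masa.
Proposition \ref{reduce} gives surjectivity, and Lemmas \ref{mori} and \ref{dang} give the formula.
\end{proof}

\begin{corollary}
Let $M$ be a von Neumann algebra with separable predual.
All mappings in $\TL(M)$ are surjective in each of the following cases.
\begin{enumerate}
\item $M$ is a factor that is not of type II$_1$.
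\item $M=N\vt B(\ell_2)$ for an arbitrary von Neumann algebra $N$.
\item $M$ is injective.
\end{enumerate}
\end{corollary}
\begin{proof}
In cases (1) and (2) there is no summand of type II$_1$.
In case (3), such a summand is the tensor product of an abelian algebra and the hyperfinite II$_1$ factor \cite{C}, so it has a regular masa.
\end{proof}

Thus $L(\F_2)\vt B(\ell_2)$ is covered.
The factor $L(\F_2)$ itself is not, as it has no regular masa \cite{V}, and Lemma \ref{dilate} is not available in a finite algebra.

\begin{question}
Let $M$ be a II$_1$ factor with separable predual.
Must $\TL(M)$ consist of surjections?
Does $M$ have a co-Hopfian masa?
\end{question}

Theorem \ref{masa} shows that the endomorphisms fixing $A$ are automorphisms, but it does not identify them.

\begin{question}
Can the masa in Theorem \ref{masa} be chosen so that every automorphism fixing it pointwise is inner?
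\end{question}

\end{document}
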